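\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Distances between facets of\\ high-dimensional Gaussian polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lin}{lin}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
Consider the convex hull of $n$ independent standard Gaussian points in $\R^d$, where $n/d$ stays in a compact subset of $(2,\infty)$. We prove that the facets met by two given rays from the origin are, with high probability, joined by a chain of at most $d^{1+o(1)}$ adjacent facets. The exponent is optimal. Equivalently, the optimal vertices of two objective functions in a Gaussian linear program are an almost linear number of pivots apart. The shadow vertex method gives the bound $O(d^2)$.
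\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent standard Gaussian points in $\R^d$, and let $P_n^{(d)}$ be their convex hull. Much is known about the expected number of its faces when $d$ grows with $n$. Vershik and Sporyshev \cite{VS92} and Donoho and Tanner \cite{DT09} treated $n$ proportional to $d$. In this range the expected number of facets is exponential in $d$, see Leroux and Rademacher \cite{LR25}. B\"or\"oczky, Lugosi and Reitzner \cite{BLR} determined it when $n/d$ tends to infinity or to one, and Bonnet and O'Reilly \cite{BO22} studied the spherical analogue.

One reason for the interest in these facets is linear programming. They correspond to the vertices of $\{p:\ip{X_i}{p}\le1,\ i\le n\}$, and a pivot of the simplex method passes from a facet to an adjacent one, that is, to one sharing a $(d-2)$-face with it. The \emph{distance} of two facets is the least number of such steps between them. Hirsch's conjecture that it never exceeds $n-d$ was refuted by Santos \cite{San12}. Kalai and Kleitman \cite{KK92} proved a quasi-polynomial bound for all polytopes, and superpolynomial examples have recently been announced, see the account in \cite{CW26}. In practice, however, the number of pivots is roughly linear.

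For Gaussian polytopes, distances have mainly been estimated by following the boundary of a two-dimensional shadow of the polar polytope. Borgwardt \cite{Bor87,Bor99} proved that the expected length of such a path is $O(d^2n^{1/(d-1)})$, and that it has order $d^{3/2}\sqrt{\ln n}$ when $n$ is very large compared to $d$. For $n$ proportional to $d$ his bound is $O(d^2)$, and we know of no better one. Polynomial bounds for perturbations of arbitrary polytopes go back to Spielman and Teng \cite{ST04}; see Narayanan, Shah and Srivastava \cite{NSS} and Bach and Huiberts \cite{BH25}. Bonnet, Dadush, Grupel, Huiberts and Livshyts \cite{BDGHL} used shadows to bound the diameter of spherical random polytopes with exponentially many constraints. Haimovich \cite{Hai83} obtained a linear bound in a different model, in which the directions of the inequalities are random.

Our main result is that typical distances in a Gaussian polytope are almost linear. Throughout, we fix $2<t_1\le t_2$ and assume
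$$t_1d\le n\le t_2d .$$
An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(d^{-a})$ for every fixed $a$. Since $t_1>2$, the origin is w.o.p.\ interior to $P^{(d)}_n$. For a unit vector $\omega$, let $\Phi(\omega)$ be the facet met by the ray in direction $\omega$.

\begin{theo}\label{th:main}
Let $\eps>0$. Uniformly in the non-random unit vectors $\omega,\omega'\in\R^d$, with overwhelming probability
$$\dist(\Phi(\omega),\Phi(\omega'))\le d^{1+\eps}.$$
\end{theo}

Thus typical pairs of facets satisfy the Hirsch bound up to a factor $d^{o(1)}$. Integrating over $\omega'$ and using Markov's inequality gives the following form.

\begin{coro}
Let $\eps,a>0$. With overwhelming probability, $P_n^{(d)}$ has a family of facets of pairwise distance at most $d^{1+\eps}$ whose radial projections cover all but a fraction $d^{-a}$ of the unit sphere.
\end{coro}

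A much simpler argument shows that the exponent cannot be lowered.

\begin{theo}\label{th:lower}
With overwhelming probability, $\dist(\Phi(\omega),\Phi(-\omega))\ge d/(\ln d)^3$. Hence this distance is $d^{1+o(1)}$ in probability.
\end{theo}

Theorem \ref{th:main} does not bound the distance of the worst pair of facets. Nor does it analyse a pivot rule: our paths use both endpoints and need not be monotone.

Section \ref{sec:outline} reduces the problem to two nearby objective functions and explains the construction. Section \ref{sec:gauss} collects facts on Gaussian matrices. Sections \ref{sec:vertex} and \ref{sec:stab} describe an optimal vertex, and the first of them contains the proof of Theorem \ref{th:lower}. The path is built in Sections \ref{sec:large} and \ref{sec:small}.

\section{Outline of the argument}\label{sec:outline}

Fix $\eps\in(0,1/100)$. Constants, including those implied by $\lesssim$ and $\asymp$, may depend on $t_1,t_2,\eps$. All probability bounds are uniform, so we may intersect polynomially many events that hold w.o.p. We write $|\cdot|$ for the Euclidean norm, $v_+$ and $v_-$ for positive and negative parts, and $H^+$ for the pseudo-inverse of a matrix $H$. Put
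$$\lambda=(\ln n)^{0.55},\qquad \Lambda=(\ln n)^{0.6}.$$
A standard normal variable is w.o.p.\ at most $\lambda$ in absolute value.

Let $A$ be the matrix with rows $X_i$. By Lemma \ref{le:gordon} below, w.o.p.\ $|(Ap)_+|\gtrsim\sqrt n|p|$ for all $p$. Then all points of $\{p:Ap\le\1\}$ have norm $\lesssim1$. This polytope is simple and polar to $P^{(d)}_n$, and $\Phi(\omega)$ corresponds to the vertex maximizing $\ip{\omega}{p}$. The range $W$ of $A$ is a uniformly random subspace of $\R^n$. So we may write $W=\ker M$, where $M$ is a $K\times n$ standard Gaussian matrix and $K=n-d$. The map $y=\1-Ap$ identifies our polytope with
$$Q=\{y\in\R^n:\ y\ge0,\ My=b\},\qquad b=M\1 .$$
Each vertex has exactly $K$ positive coordinates. A vertex is \emph{optimal} for a cost $\zeta\in\R^n$ if it minimizes $\ip{\zeta}{y}$.

\begin{prop}\label{pr:local}
Let $\zeta,\xi$ be standard Gaussian vectors, independent of each other and of $M$, and let $0<\varphi\le n^{-24\eps}$. Then w.o.p.\ the vertices of $Q$ optimal for $\zeta$ and for $\zeta\cos\varphi+\xi\sin\varphi$ are joined by a path of at most $n$ edges.
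\end{prop}

This implies Theorem \ref{th:main}. Indeed, dividing a right angle into equal parts shows that the optimal vertices of two independent Gaussian costs are w.o.p.\ at distance at most $2n^{1+24\eps}$. The direction $\omega$ corresponds to the cost $(A^+)^T\omega$. By rotation invariance, given $W$, the direction of this cost is uniform in $W$, like that of the projection of a Gaussian cost. Now compare both $\omega$ and $\omega'$ with one independent Gaussian cost, and recall that $\eps$ is arbitrary.

To prove the proposition we approximate a path on finer and finer scales. A typical vertex has about $k$ positive coordinates below $z=k/n$. Suppose that $k$ coordinates of size $z$ must be exchanged for $k$ others. We do this in $m$ random batches, where $m$ is a large constant. The intermediate points violate $My=b$. Adjusting the coordinates larger than $\Lambda z$ removes the error, except for a part of norm about $\sqrt\Lambda zk$.

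Among the unused columns of $M$ one can select Gaussian vectors with any prescribed mean of norm $O(\sqrt\Lambda)$. About $k/m$ of them, with coefficients about $z/m$, cancel the remaining error. They leave behind their own noise, which is an error of the same kind on the next scale. Each scale multiplies the number of steps by $m+2$ and multiplies $k$ by $10/m$. We stop when $k$ is polylogarithmic, and finish with the Kalai--Kleitman bound.

This successive correction of errors is in the spirit of Nash's iteration \cite{Nash}. The conditional independence of the unused columns of a random linear program was exploited by Dyer and Frieze \cite{DF89} to bound integrality gaps. Borst, Dadush, Huiberts and Tiwari \cite{BDHT} combined it with rejection sampling for Gaussian data.

\section{Estimates for Gaussian matrices}\label{sec:gauss}

Let $\Gamma$ be an $r\times k$ standard Gaussian matrix, and let $g,h$ be independent standard Gaussian vectors. We use three known results.
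\begin{itemize}
\item[(G1)] With probability at least $1-2e^{-t^2/2}$, all unit vectors $u$ satisfy $\big||\Gamma u|-\sqrt r\big|\le\sqrt k+t$, see \cite{DS01}.
\item[(G2)] If $r=k$ and $j\le k/2$, the $j$th smallest singular value of $\Gamma$ is at least $cj/\sqrt k$ with probability at least $1-Ce^{-cj^2}$, where $c,C>0$ are absolute (Szarek \cite{Sza91}).
\item[(G3)] For a compact set $T$ of unit vectors, $a\ge0$ and $t>0$, Gordon's min-max theorem \cite{Gor88,TOH} gives
$$\P\Big(\min_{u\in T}|(\Gamma u-a\1)_+|<t\Big)\le2\,\P\Big(|(g-a\1)_+|-\max_{u\in T}|\ip hu|\le t\Big).$$
\end{itemize}
We call $\E\max_{u\in T}|\ip hu|$ the \emph{width} of $T$. Gaussian concentration turns (G3) into the following statement.

\begin{lemma}\label{le:gordon}
Fix $a\ge0$ and $\eta>0$, and let $r\ge(\ln n)^2$. If the width of $T$ is at most $(1-\eta)\sqrt{r\,\E(g_1-a)_+^2}$, then w.o.p.\ $|(\Gamma u-a\1)_+|\gtrsim\sqrt r$ for all $u\in T$.
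\end{lemma}

\begin{lemma}\label{le:ls}
Let $D=r-k\ge(\ln n)^2$, and let $P$ be the projection onto the orthogonal complement of the range of $\Gamma$. For a fixed vector $v$ and a fixed unit vector $u$, w.o.p.
$$|\ip u{\Gamma^+v}|\lesssim\frac{\lambda|v|}{\sqrt{rD}},\qquad|\Gamma^+v|\lesssim\frac{|v|}{\sqrt D},\qquad|Pv|\asymp\sqrt{\frac Dr}\,|v|.$$
The last estimate holds simultaneously on any fixed subspace of dimension at most $D/4$.
\end{lemma}

\begin{proof}
By rotation invariance we may replace $v/|v|$ by $g/|g|$. The vector $\Gamma^+g$ is rotation invariant, and each coordinate has the law of $N(0,1)/\chi_{D+1}$. So it has the law of a standard Gaussian vector divided by an independent $\chi_{D+1}$. This gives the first two bounds. For the third, replace the subspace by the range of an independent Gaussian matrix, and apply (G1) to this matrix and to its projection.
\end{proof}

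The next lemma supplies columns with prescribed means.

\begin{lemma}\label{le:tilt}
Let $d/2\le|S|\le n$ and $Z_j=\mu_j+h_j-\bar h$ for $j\in S$. Here $|\mu_j|\lesssim1$, the $h_j$ are independent standard Gaussian vectors in $\R^K$, and $\bar h$ is their average. Suppose that at most $n^{1-\eps/2}$ requests $\nu_1,\nu_2,\ldots\in\R^K$ are made, each depending on the earlier answers and satisfying $|\nu_i|\lesssim\sqrt\Lambda$. On an enlarged probability space they can be answered by $\nu_i+g_i$, where the $g_i$ are independent standard Gaussian vectors, so that w.o.p.\ the answers are distinct members of $(Z_j)$.
\end{lemma}

\begin{proof}
Reveal the $Z_j$ in a fixed order. When $r\ge|S|/2$ of them remain, the next one has the conditional density $f$ of $N(\mu',(1-1/r)\mathrm{Id})$, where
$$\mu'=\mu_j-\frac1r\sum_{i\text{ revealed}}(Z_i-\mu_i).$$
W.o.p.\ $|\mu'|\lesssim1$ at all these times. Let $f_\nu$ be the density of $N(\nu,\mathrm{Id})$ for the current request. For a standard Gaussian $g$, w.o.p.
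$$\ln\frac{f_\nu}{f}(\nu+g)\le\ip g{\nu-\mu'}+\frac{|\nu-\mu'|^2}2+\frac{|g+\nu-\mu'|^2}r\lesssim\lambda\sqrt\Lambda=(\ln n)^{0.85}.$$
Put $R=\exp((\ln n)^{0.9})$, and accept the revealed vector with probability $\min\{1,f_\nu/(Rf)\}$. The sub-probability density of an accepted vector is $\min\{Rf,f_\nu\}/R$. So acceptance has probability at least $1/(2R)$. Given acceptance, the law differs from $f_\nu$ in total variation by less than any power of $1/n$, and we couple it with an exact sample. W.o.p.\ at most $3Rn^{1-\eps/2}=o(d)$ vectors are revealed.
\end{proof}

\section{Distribution of an optimal vertex}\label{sec:vertex}

Let $y$ be optimal for the Gaussian cost $\zeta$, let $B=\supp y$, and let $I$ be the complement of $B$. By duality,
$$\zeta=M^T\pi+s,\qquad s\ge0,\quad s_B=0,$$
with $\pi\in\R^K$. Put $\tilde M=(\mathrm{Id}+\pi\pi^T)^{1/2}M$ and $\tilde\pi=\pi/\sqrt{1+|\pi|^2}$. Subscripts of $M$ select columns, and subscripts of $A$ select rows.

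\begin{lemma}\label{le:law}
Given $(y,\pi,s)$, the law of $\tilde M$ is obtained by taking independent columns $N(-s_j\tilde\pi,\mathrm{Id})$, conditioning on $\tilde M(y-\1)=0$, and reweighting by $(\det\tilde M_B)^2$. An event that holds w.o.p.\ without the reweighting also holds w.o.p.\ with it.
\end{lemma}

\begin{proof}
Fix $B$. For fixed $M$, the substitution $(\pi,s_I)\mapsto\zeta$ has Jacobian $|\det M_B|$. The Kac--Rice formula \cite{AW09} for the zero of $y_B\mapsto M(y-\1)$ contributes the same factor again. Hence, with respect to the Gaussian law conditioned on $M(y-\1)=0$, the conditional density of $M$ is proportional to
\begin{equation}\label{eq:kr}
(\det M_B)^2\exp(-|M^T\pi+s|^2/2),
\end{equation}
and the remaining factor in the joint density depends only on $y$. Completing the square proves the first claim.

Without the weight, the rows of $\tilde M_B$ are independent Gaussian vectors with a common covariance. After a rotation only one of them has a non-zero mean. So $|\det\tilde M_B|$ is a constant times a product of independent variables $\chi_2,\ldots,\chi_K$ and $|\ip{\mu+g}{u}|$, where $\mu$ is fixed and $u$ is uniform on the sphere. Therefore $\E\det^4\lesssim K^2(\E\det^2)^2$, and the Cauchy--Schwarz inequality gives the second claim.
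\end{proof}

We shall also use the description by $A$ and a fixed $\omega$, which gives the same law of $(W,y,s/|s|)$. There, $I$ and $A_I$ determine the optimal point $p$ and $s/|s|$. Given $I$ and $A_I$,
\begin{equation}\label{eq:rows}
\text{the other rows are independent Gaussians conditioned on }\ip{X_i}p<1 .
\end{equation}
W.o.p.\ $|p|\asymp1$, the lower bound following from $A_Ip=\1$ and (G1). Also, w.o.p.\ every point of $Q$ is within distance $O(\sqrt n)$ of $\1$.

\begin{lemma}\label{le:dual}
W.o.p.\ $n/\lambda\lesssim|s|_1\lesssim n$, $|s|\lesssim\sqrt n$, $|\pi|\lesssim1$, and
$$tn\lesssim\#\{j\in I:s_j\le t\}\lesssim\lambda tn\qquad\text{for }n^{-1/2}\le t\le n^{-\eps}.$$
\end{lemma}

\begin{proof}
We have $|s|_1=\ip\zeta{\1-y}\lesssim n$. If $\zeta_W$ is the projection of $\zeta$ onto $W$, then $\1-\zeta_W/|\zeta_W|_\infty$ lies in $Q$. Thus $|s|_1\ge|\zeta_W|^2/|\zeta_W|_\infty\gtrsim n/\lambda$.

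Integrate \eqref{eq:kr} over $M$. The unweighted law of $\tilde M_B$ depends on $s$ only through $\ip s{y-\1}=-|s|_1$. Hence, given $y,\pi$ and $|s|_1$, the density of $s_I$ on its simplex is proportional to $e^{-\kappa|s|^2/2}$, where $\kappa=1/(1+|\pi|^2)\le1$. This is the law of $d$ independent variables with density $f(t)\propto e^{-\kappa t^2/2+at}$ on $[0,\infty)$, conditioned on their sum. Choose $a$ so that their mean is $|s|_1/d$.

If $a\ge-1$, then $f\asymp\max f\asymp1$ on $[0,1]$, because the mean and the mode are bounded. If $a<-1$, then $|a|\asymp d/|s|_1\lesssim\lambda$, and $f\asymp\max f\asymp|a|$ on $[0,1/|a|]$. So the bounds on the counts and on $|s|$ hold w.o.p.\ for the independent variables.

A log-concave density is comparable, at its mean and at its mode, to the inverse of its standard deviation. Conditioning on the sum therefore multiplies the density of any $d-1$ coordinates by at most $O(\sqrt d)$, and the bounds persist. Finally, $|\pi|\lesssim|\zeta-s|/\sqrt n$ by (G1).
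\end{proof}

Number the support of a vertex $y$ by $1,\ldots,K$ so that $y_1\le\dots\le y_K$, and call these numbers \emph{ranks}. We say that $y$ is \emph{regular} if the following hold, with suitable constants.
\begin{itemize}
\item[(R1)] $y_r\asymp r/n$ for $(\ln n)^2\le r\le K/2$, and $y_K\lesssim\lambda$.
\item[(R2)] If $J$ is an interval of at least $(\ln n)^2$ ranks, $w\in\R^B$, and $w_J$ is a multiple of $y_J$, then $|w|_\infty\lesssim|Mw|/\sqrt{|J|}$.
\item[(R3)] If $(\ln n)^2\le r\le n/\Lambda^2$ and $w$ is supported on $[1,r]$, then $Mw$ is within distance $O(\sqrt r|w|)$ of $\lin\{M_i:r<i\le K\}$.
\item[(R4)] For the same $r$ there is a vector $\Delta$, supported on ranks above $\Lambda r$, with $|\Delta|_\infty\lesssim\lambda r/n$ and $|M(\Delta-y_{[1,r]})|\lesssim\sqrt\Lambda\,r^2/n$.
\end{itemize}

\begin{lemma}\label{le:reg}
W.o.p.\ the optimal vertex is regular.
\end{lemma}

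\begin{proof}
Property (R1) follows from \eqref{eq:rows} and Chernoff's bound. Since $|\pi|\lesssim1$, it suffices to prove the other properties for $\tilde M$ under the unweighted law of Lemma \ref{le:law}. The covariance of a row of $\tilde M_B$ lies between $c\,\mathrm{Id}$ and $\mathrm{Id}$, because $|(y-\1)_I|^2=d\gtrsim|y-\1|^2$. For $w\in\R^B$, the mean of $\tilde Mw$ has norm $\lesssim|\ip w{y-\1}|$.

Consider the vectors $\tilde M_i$, $i\in B\setminus J$, together with $\tilde My_J/|y_J|$. Given the others, each is Gaussian with covariance at least $c\,\mathrm{Id}$, and the others span a subspace of codimension $|J|$. Its distance from this subspace is w.o.p.\ $\gtrsim\sqrt{|J|}$. This is (R2).

Let $V$ be the space of vectors supported on ranks above $r$ and orthogonal to $y-\1$. On $V$ the matrix $\tilde M$ is standard Gaussian and independent of the first $r$ columns, and $\tilde MV$ has codimension $r+1$. The mean of these $r$ columns has operator norm $\lesssim\sqrt r$, so (G1) gives (R3).

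For (R4), define $V$ with $\Lambda r$ in place of $r$. The vector $\tilde My_{[1,r]}$ has mean of norm $\lesssim r^2/n$ and variance $\lesssim r^3/n^2$ in each coordinate. Apply Lemma \ref{le:ls} to its centred part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $y'$ be optimal for $-\zeta$, and let $h=|I\cap\supp y'|$. This number is at most the distance of the two vertices. W.o.p.
$$n/\lambda\lesssim\ip\zeta{\1-y}\le\ip\zeta{y'-y}=\ip s{y'}\le|s|\,|y'|_\infty\sqrt h\lesssim\lambda\sqrt{nh}.$$
Hence $h\gtrsim n/\lambda^4$.
\end{proof}

\section{Stability of an optimal vertex}\label{sec:stab}

Put $\tau=n^{-2\eps}$ and $\delta=n^{-6\eps}$. Let $y'$ be optimal for $\zeta'=\zeta+\theta\xi$, where $\theta=\tan\varphi\le2\delta^4$. For a large constant $C$, the \emph{pool}
$$S=\{j:\tau\le s_j\le C\}$$
has w.o.p.\ at least $d/2$ elements, by Lemma \ref{le:dual}. Let $\cF$ be generated by $y,\pi,s,\xi$ and the columns outside $S$. The sum of the pool columns is $\cF$-measurable, and w.o.p.\ it has norm $\lesssim n$. By Lemma \ref{le:law}, given $\cF$ we then have
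\begin{equation}\label{eq:pool}
\tilde M_j=\mu_j+h_j-\bar h\quad(j\in S),\qquad|\mu_j|\lesssim1,
\end{equation}
as in Lemma \ref{le:tilt}. Let $y^\sharp$ be optimal for $\zeta'$ on the face $\{y_S=0\}$ of $Q$. This vertex is $\cF$-measurable.

\begin{lemma}\label{le:stab}
W.o.p.\ $y'=y^\sharp$ and $|y-y'|_\infty\le\tau$.
\end{lemma}

\begin{proof}
We begin with a bound on widths. Let $H$ be a maximal square submatrix of $A$ or of $M^T$, with $\lceil\delta n\rceil$ rows deleted. By (G2) and a union bound, w.o.p.\ for all such $H$ the right singular vectors with singular values below $c\delta\sqrt n$, including the kernel, span a space of dimension $O(\delta n)$. The projection of $u$ onto its complement is $H'Hu$ for a matrix $H'$ of norm $\lesssim1/(\delta\sqrt n)$. Consequently
\begin{equation}\label{eq:width}
\{u:|u|=1,\ |Hu|_1\lesssim\delta^2n\}\text{ has width }\lesssim\sqrt{\delta n}+\delta\lambda\sqrt n\lesssim\sqrt{\delta n}.
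\end{equation}

\emph{The dual solution.} Write $\zeta'=M^T\pi^\sharp+s^\sharp$, where $s^\sharp$ is non-negative outside $S$ and vanishes on $\supp y^\sharp$. Then $u=\pi-\pi^\sharp$ is $\cF$-measurable, and
$$M^Tu=s^\sharp-s-\theta\xi,\qquad\ip y{s^\sharp}+\ip{y^\sharp}s=\theta\ip\xi{y-y^\sharp}\lesssim\theta n.$$
Let $J$ consist of the $\lceil\delta n\rceil$ lowest ranks in $B$. By (R1), $|M_{B\setminus J}^Tu|_1\lesssim\delta^3n$. Thus either $|u|\le\delta$, or $u/|u|$ lies in a set \eqref{eq:width} determined by $y$ and $M_B$.

Let $J'\subset I$ index the $\lceil\sqrt\delta n\rceil$ smallest $s_j$. These are $\lesssim\sqrt\delta$, so $J'\cap S=\emptyset$ and $(M^Tu)_j\ge-O(\sqrt\delta)$ on $J'$. Given $y,\pi,s,M_B$, the columns $\tilde M_j$, $j\in I$, have the form \eqref{eq:pool}. In particular they differ w.o.p.\ by $O(1)$ from independent standard Gaussians. The width in \eqref{eq:width} is $o(\sqrt{|J'|})$, so in the second case Lemma \ref{le:gordon} gives $|(M^T_{J'}u)_-|\gtrsim\sqrt{|J'|}\,|u|$. In both cases $|u|\lesssim\sqrt\delta$.

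By \eqref{eq:pool}, w.o.p.\ $|s_j^\sharp-s_j|\lesssim\lambda\sqrt\delta=o(\tau)$ for all $j\in S$. Therefore $s^\sharp\ge0$ and $y^\sharp=y'$.

\emph{The primal solution.} Let $F=\{i:y_i>\tau\}$. Consider the relaxed problem of minimizing $\ip{\zeta'}w$ over all $w\in W$ with $y+w\ge0$ outside $F$. Now let $J\subset I$ index the $\lceil\delta n\rceil$ smallest $s_j$, and let $J'$ consist of the $\lceil\sqrt\delta n\rceil$ lowest ranks in $B$. A feasible $w$ with $\ip{\zeta'}w\le0$ has $\ip sw\le\theta|\xi||w|$. Since $s_j\ge\delta^2$ on $I\setminus J$, this gives $|w_{I\setminus J}|_1\lesssim\delta^2\sqrt n|w|$.

We claim that w.o.p.\ every $w\in W$ with the last property satisfies
$$|(w_{J'})_-|\gtrsim\sqrt{|J'|/n}\,|w|.$$
This concerns only $(W,y,s/|s|)$, so we may use \eqref{eq:rows}. Normalize $w=-Au$ by $|u|=1$, so that $u$ lies in a set \eqref{eq:width} determined by $A_I$. Write $u=ap+u'$ with $u'\perp p$. From $A_Ip=\1$ we get $|a|\lesssim|u'|+\delta^2$, and hence $|u'|\gtrsim1$. Given $A_I$ and $y$, the components of the $X_i$, $i\in J'$, orthogonal to $p$ are independent standard Gaussians, and those along $p$ are bounded. Lemma \ref{le:gordon} proves the claim.

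Since $w\ge-O(\sqrt\delta)$ on $J'$, the relaxed problem has a minimizer, and it satisfies $|w|\lesssim\sqrt{\delta n}$. It is almost surely unique. By Lemma \ref{le:law}, given $(y,\pi,s)$, its law is invariant under the rotations of $\R^F$ that fix $\1_F$ and $y_F$. By (R1), $|F|\gtrsim n$, and $\lin\{\1_F,y_F\}$ has an orthonormal basis with entries $O(\lambda/\sqrt n)$. So w.o.p.
$$|w_F|_\infty\lesssim\lambda|w|/\sqrt n=o(\tau).$$
Thus $y+w\ge0$ and $y+w=y'$. We have shown that $|y_i-y_i'|\le\tau$ whenever $y_i>\tau$. The two costs in Proposition \ref{pr:local} are exchangeable, so the same holds whenever $y'_i>\tau$.
\end{proof}

\section{The large scales}\label{sec:large}

From now on we condition on $\cF$ and write $y'$ for $y^\sharp$. We may assume that $y$ and $y'$ are regular, that $|y-y'|_\infty\le\tau$, that $|\pi|\lesssim1$, and that \eqref{eq:pool} holds. We replace $M$ by $\tilde M$ and $b$ by $\tilde M\1$. This leaves $Q$ unchanged and affects regularity only through its constants.

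Fix an integer $m\ge100$ with $m+2\le(m/10)^{1+\eps/4}$, and put
$$\varrho=\frac{10}m,\qquad k_\ell=n^{1-\eps}\varrho^\ell,\qquad q_\ell=\Big\lceil\frac{5k_\ell}m\Big\rceil,\qquad z_\ell=C_0\frac{k_\ell}n ,$$
where $C_0$ is large in terms of (R1). Let $L$ be the last index with $k_L\ge(\ln n)^5$.

We first describe a combinatorial scheme that ignores the equation $My=b$. Indices in the supports of $y$ and $y'$ are called \emph{old}. We also use abstract \emph{labels}, each of which will later receive its own pool column.

A \emph{node} of level $\ell$ is a non-negative vector on old indices and labels with exactly $K-q_\ell$ non-zero entries. For two nodes $x,x'$, an index is \emph{switching} if it lies in exactly one of the two supports. Two nodes of level $\ell$ form a \emph{segment} of level $\ell$ if
\begin{itemize}
\item[(S1)] each support contains at most $k_\ell$ switching indices;
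\item[(S2)] the non-zero values at switching indices lie in $[c_0z_\ell,z_\ell]$;
\item[(S3)] $|x-x'|_\infty\le z_\ell/\varrho$.
\end{itemize}
Here $c_0>0$ is a small constant.

To \emph{subdivide} a segment, give its switching indices independent uniform offsets $o_i\in\{0,\ldots,m-1\}$. Define $\psi(h)$ to be $0,\varrho,1-\varrho,1$ for $h\le0$, $h=1$, $h=2$, $h\ge3$, respectively, and let $\alpha_h=\E\psi(h-o_i)$. For $h=0,\ldots,m+2$, form the vector with entries
$$x_i+\psi(h-o_i)(x_i'-x_i)\quad\text{if $i$ is switching},\qquad x_i+\alpha_h(x'_i-x_i)\quad\text{otherwise}.$$
The expected size of its support exceeds $K-q_\ell$ by an amount in $[0,2k_\ell/m]$. By Hoeffding's inequality, w.o.p.\ the actual size differs from its mean by at most $k_\ell/m$, and each offset is taken by at most $2k_\ell/m$ indices in each support.

Add a \emph{group} of new labels, all with value $z_{\ell+1}$, so as to obtain a node of level $\ell+1$. The group has between $k_\ell/m$ and $7k_\ell/m$ elements. The \emph{parents} of the new node are $x$ and $x'$, except for $h=0$ and $h=m+2$. These two nodes have a single parent and are called the \emph{completions} $x^\uparrow$ and $x'^\uparrow$. Segments with a common endpoint use the same completion of it.

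Consecutive new nodes form segments of level $\ell+1$. Indeed, the switching indices on each side consist of one group and one offset class, so there are at most $9k_\ell/m\le k_{\ell+1}$ of them. Inherited switching values are multiplied by $\varrho$. Finally, (S3) follows from $\alpha_{h+1}-\alpha_h\le1/m$.

Let $y^{(\ell)}$ be obtained from $y$ by setting its $q_\ell$ smallest positive entries to zero, and define $y'^{(\ell)}$ in the same way. These are the \emph{raw} nodes; they have no parents and no group. By (R1) and $\tau=o(z_0)$, the pairs
$$\big(y^{(0)},y'^{(0)}\big),\qquad\big((y^{(\ell-1)})^\uparrow,y^{(\ell)}\big),\qquad\big((y'^{(\ell-1)})^\uparrow,y'^{(\ell)}\big)\qquad(1\le\ell\le L)$$
are segments, which we call \emph{roots}. Subdividing all of them down to level $L$ produces a chain from $y^{(L)}$ to $y'^{(L)}$ of at most
\begin{equation}\label{eq:count}
3(m+2)^L\le3n^{1-3\eps/4}
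\end{equation}
segments. The number of labels exceeds this by at most a polylogarithmic factor.

By symmetry we discuss only the roots of the first two kinds, and ranks refer to $y$. A node counts as one of its own ancestors.

\begin{lemma}\label{le:tree}
Consider a root of level $\ell_0$ whose set of old switching indices is $T_0$. Let $x$ be a node of level $\ell$ in this root or in its subdivisions.
\begin{itemize}
\item[(a)] The node $x$ has at most two ancestors of each level $j$, and they are within $O(z_j)$ of $x$ in the maximum norm.
\item[(b)] For $t\ge z_\ell$ we have $\#\{i:0<x_i\le t\}\lesssim nt$.
\item[(c)] All old indices in $\supp x$ lie in $B$ and have rank above some $r_0\asymp k_{\ell_0}$ depending only on the root.
\item[(d)] Let $z_\ell\le t\le\Lambda z_\ell$ and $F_o=\{i\text{ old}:x_i>t\}$. There is an $r\asymp k_{\ell_0}+nt$ such that $F_o$ contains all ranks above $r$, $T_0\subset[1,r]$, and $F_o\cup T_0$ misses an interval of $\gtrsim r$ ranks.
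\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the construction and (S3). Suppose that an index switches in an ancestral segment of level $j$ but not in the next one. From then on its value is either zero or at least $\varrho c_0z_j$. So the indices counted in (b) that have switched, or belong to the group of $x$, number $\lesssim\sum_{j:z_j\lesssim t}k_j\lesssim nt$. All other indices in $\supp x$ are old and satisfy $y_i/2\le x_i\le2y_i$. Now (R1) gives (b) and (c).

By (R1) again, $T_0\subset(r_0,r_1]$ with $r_1\asymp k_{\ell_0}$, and all ranks above $r_1$ lie in $\supp x$. This gives (d). The missed interval is $[1,r_0]$ if $nt\le Ck_{\ell_0}$, and $(r_1,cnt]$ otherwise, for suitable constants $c,C$.
\end{proof}

For $F_o$ and $r$ as in (d), let $P_o$ be the projection onto the orthogonal complement of the columns $M_i$, $i\in F_o$. Its rank is $\asymp r$. By (R2) and (R3), the rows of $M_{F_o}^+$ have norm $\lesssim r^{-1/2}$, and every $e$ supported on $T_0\setminus F_o$ satisfies
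\begin{equation}\label{eq:old}
|P_oMe|\lesssim\sqrt r\,|e|,\qquad|M_{F_o}^+Me|_\infty\lesssim|e|.
\end{equation}
For the second bound, apply (R2) to $e-M_{F_o}^+Me$, whose image is $P_oMe$.

We now turn to the equation $My=b$. By Lemma \ref{le:tilt}, each label $j$ will receive a column $M_j=\nu_j+g_j$. The mean $\nu_j$ is constant on each group. The $g_j$ are independent standard Gaussians, independent of the offsets. Let $N$ be the matrix with columns $M_i$ at old indices and $g_j$ at labels. Then $Mw=Nw$ whenever $w$ has sum zero on each group.

A node of level $\ell$ that is not raw has the form
\begin{equation}\label{eq:node}
x=(1-\alpha)x^0+\alpha x^1+e+z_\ell\1_{G(x)} ,
\end{equation}
where $x^0,x^1$ are its parents and $G(x)$ is its group. For a completion, $x^0=x^1$ and $e=0$. Given the parent segment, $e$ has $O(k_\ell)$ independent centred entries of size $O(z_\ell)$.

The set $F=\{i:x_i>\Lambda z_\ell\}$ contains no switching index of the parent segment and no label from the groups of $x,x^0,x^1$. In particular, it does not depend on the offsets that define $e$. Let $V$ be the space of vectors supported on $F$ with sum zero on each group. For $v\in\R^K$, let $\cA v\in V$ minimize $|v-N\cA v|$.

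\begin{lemma}\label{le:absorb}
Let $v$ be one of the following:
\begin{itemize}
\item[(i)] a centred Gaussian vector with covariance $O(z_\ell^2k_\ell)\,\mathrm{Id}$, independent of the $g_j$, $j\in F$;
\item[(ii)] the image under $M$ of the old part of $e$.
\end{itemize}
Then w.o.p.\ $|\cA v|_\infty\lesssim\lambda z_\ell$ and $|v-N\cA v|\lesssim\sqrt\Lambda z_\ell k_\ell$.
\end{lemma}

\begin{proof}
Use Lemma \ref{le:tree} with $t=\Lambda z_\ell$. Only $O(\ln n)$ groups meet $F$, so $D=K-\dim V$ satisfies $k_\ell\lesssim D\lesssim\Lambda k_\ell$. In both cases $|P_ov|\lesssim z_\ell\sqrt{rk_\ell}$.

The label part $\beta$ of $\cA v$ is the least squares solution of $P_oN\beta=P_ov$. On the label part of $V$, the matrix $P_oN$ is standard Gaussian and independent of $v$. Lemma \ref{le:ls} gives the bound on $v-N\cA v$, as well as $|\beta|_\infty\lesssim\lambda z_\ell$ and $|\beta|\lesssim z_\ell\sqrt r$.

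The old part of $\cA v$ is $M_{F_o}^+v-M_{F_o}^+N\beta$. Since $\beta$ depends only on the $P_o$-components of the $g_j$, the entries of the second term are conditionally Gaussian with variance $\lesssim|\beta|^2/r\lesssim z_\ell^2$. In case (i) the entries of the first term are Gaussian with variance $\lesssim z_\ell^2$. In case (ii), \eqref{eq:old} shows that each is a linear form of norm $O(1)$ in $e$, and Hoeffding's inequality applies.
\end{proof}

\begin{lemma}\label{le:real}
W.o.p.\ the means can be chosen with $|\nu_j|\lesssim\sqrt\Lambda$, and a vector $Y(x)$ can be assigned to each node, so that the following hold. If $x$ has level $\ell$ and is not raw, then
\begin{equation}\label{eq:res}
MY(x)-b=z_\ell N\1_{G(x)} .
\end{equation}
The difference $Y(x)-x$ has sum zero on each group. It is supported where $x_i\gtrsim\Lambda z_\ell$, and $|Y_i(x)-x_i|\le x_i/4$. For every ancestor $\tilde x$ of level $j$,
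\begin{equation}\label{eq:lip}
|Y(x)-Y(\tilde x)|_\infty\lesssim\lambda z_j,\qquad|Y(x)-y|_\infty\lesssim\lambda z_{\ell_0}.
\end{equation}
The first bound also holds for the two ends of a segment of level $j$.
\end{lemma}

\begin{proof}
For a raw node, add the correction $\Delta$ of (R4) with $r=q_\ell$. Then $|MY(x)-b|\lesssim\sqrt\Lambda z_\ell k_\ell$.

Treat the other nodes level by level. For $x$ as in \eqref{eq:node}, put $\bar Y=(1-\alpha)Y(x^0)+\alpha Y(x^1)+e$, and write $M\bar Y-b=v+v'$. Here $v$ collects $Ne$ and the terms \eqref{eq:res} of the parents, so it is a sum of vectors of the two types in Lemma \ref{le:absorb}. The vector $v'$ collects $\sum e_j\nu_j$ and the errors of raw parents. By Hoeffding's inequality, the sum of $e$ over each group is $O(\lambda z_\ell\sqrt{k_\ell})$. There are $O(\ln n)$ relevant groups and $k_\ell\ge(\ln n)^5$, so $|\sum e_j\nu_j|=o(z_\ell k_\ell)$. Define
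$$Y(x)=\bar Y-\cA v+z_\ell\1_{G(x)},\qquad\nu=-\frac{v-N\cA v+v'}{z_\ell|G(x)|},$$
and request the mean $\nu$ for all labels in $G(x)$. Then \eqref{eq:res} holds, and $|\nu|\lesssim\sqrt\Lambda$ with a constant independent of the level. The events in Lemma \ref{le:absorb} concern only $N$ and the offsets, so they are unaffected by the choice of means. If one of our estimates fails, we request mean zero from then on.

The vector $Y(x)-x$ is a combination, with coefficients in $[0,1]$, of the corrections made at the ancestors of $x$. A correction of level $j$ has size $O(\lambda z_j)$. By Lemma \ref{le:tree}(a) it is supported where $x_i\gtrsim\Lambda z_j$. Summing a geometric series gives $|Y_i(x)-x_i|\lesssim(\lambda/\Lambda)x_i$.

Along a new segment, the inherited corrections vary by at most $1/m=\varrho/10$ times their variation along the parent segment. By induction, $Y$ varies by $O(\lambda z_j)$ along each segment of level $j$. This implies \eqref{eq:lip}.
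\end{proof}

\section{The smallest scale}\label{sec:small}

In this section $f\lesssim_*g$ means $f\le(\ln n)^{O(1)}g$. We first turn the nodes of level $L$ into points of $Q$. For the two raw nodes, put $\hat Y(y^{(L)})=y$ and $\hat Y(y'^{(L)})=y'$.

Give every other node $x$ of level $L$ a set of $\lceil\Lambda^2k_L\rceil$ \emph{extra} labels of mean zero. By \eqref{eq:count} the total number of labels is still at most $n^{1-\eps/2}$, as Lemma \ref{le:tilt} requires. Apply Lemma \ref{le:absorb}(i) to the error \eqref{eq:res}. This leaves a vector of norm $\lesssim\sqrt\Lambda z_Lk_L$ in the space $(NV)^\perp$, whose dimension is $O(\Lambda k_L)$.

Let $\Gamma$ consist of the projections of the extra columns onto this space. The support function of $\{\Gamma\beta:\beta\ge0,|\beta|\le1\}$ is $|(\Gamma^Tu)_+|$. By Lemma \ref{le:gordon}, this set contains a ball about the origin of radius $\gtrsim\Lambda\sqrt{k_L}$. So the remaining vector is cancelled by some $\Gamma\beta$ with $\beta\ge0$ and $|\beta|\lesssim z_L\sqrt{k_L}$. The component of $N\beta$ in $NV$ is conditionally Gaussian, and we remove it by Lemma \ref{le:absorb}(i) again. We obtain a point $\hat Y(x)\in Q$ that equals $\beta$ on the extra labels and lies between $x/2$ and $2x$ elsewhere.

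It remains to show that nearby vertices of $Q$ involve only few constraints. The difficulty is that directions in $Q$ need not have sum zero on the groups.

\begin{lemma}\label{le:kernel}
Let $(x,x')$ be a segment of level $L$. Let $U$ consist of the supports of $\hat Y(x)$ and $\hat Y(x')$ and of all extra labels of these two nodes. Put $F=\{i:x_i>z_L\}$ and $T=U\setminus F$. W.o.p.\ every $w\in\R^U$ with $Mw=0$ satisfies $|w|_\infty\lesssim_*|w_T|_1$.
\end{lemma}

\begin{proof}
The sets $U,F,T$ are determined by the offsets, on which we condition, and $|T|\lesssim_*1$. Use Lemma \ref{le:tree}(d) with $t=z_L$, so that $r\asymp r_0$. Put $\eta=|w_T|_1$.

Suppose first that one endpoint is raw. Then $F=F_o$ and $w_F=-M_F^+Mw_T$, so it suffices to see that $|M_F^+M_j|_\infty\lesssim_*1$ for $j\in T$. For a label this follows from the bound on the rows of $M_F^+$. For an old index, use (R3), and use (R2) with an interval in $[1,q_L]$ of length at least $q_L/3$ that avoids $j$.

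Otherwise, let $x^a$, $a\in\cP$, be the ancestors of $x$ and $x'$ that are not raw. Denote their groups by $G^a$ and their values on these groups by $z^a$. There are $O(\ln n)$ of them. A group does not occur in any other node of the same or an earlier level. Solving a triangular system, we find numbers $\gamma_a$ such that $w-\sum\gamma_aY(x^a)$ has sum zero on every group. Put
$$f^a=Y(x^a)-y-z^a\1_{G^a},\qquad w^*=w-\sum_a\gamma_af^a .$$
From \eqref{eq:res} and $My=b$ we obtain
\begin{equation}\label{eq:star}
Nw^*=0,\qquad\sum_{j\in G^a}w^*_j=\gamma_az^a|G^a| .
\end{equation}
The means have now disappeared. We show that $|w^*|_\infty\lesssim_*\eta$.

\emph{Labels outside $F$.} All corrections $Y(x^a)-x^a$ are supported in $F$. So the restriction $u$ of $\sum\gamma_af^a$ to $F^c$ lies in a fixed space of dimension $O(\ln n)$, and $w^*_{F^c}=w_T-u$. Let $P$ project onto the orthogonal complement of the columns $N_i$, $i\in F$. Its rank is $D\asymp k_L$, and $PNu=PNw_T$.

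For $j\in T$ we have $|P_oN_j|\lesssim\sqrt r$, using (R3) if $j$ is old. Two applications of Lemma \ref{le:ls} give $|PNw_T|\lesssim\sqrt D\eta$ and then $|P_oNu|\lesssim\sqrt r\eta$. Project away the images of the old parts of all possible $u$, which span $O(\ln n)$ dimensions. Then (G1) shows that the label part of $u$ has norm $\lesssim\eta$. It follows that the label part of $w^*_{F^c}$ has norm $\lesssim\eta$. It also follows that both the label part and the old part of $w^*_{F^c}$ have images of norm $\lesssim\sqrt r\eta$ under $P_oN$.

\emph{Labels in $F$.} These coordinates of $w^*$ solve a Gaussian system with right-hand side $-P_oNw^*_{F^c}$. This vector lies in a space of dimension $\lesssim_*1$ that is independent of the system. Apply Lemma \ref{le:ls} to an orthonormal basis of that space. The whole label part $w^*_{\rm lab}$ thus satisfies $|w^*_{\rm lab}|_\infty\lesssim_*\eta$ and $|w^*_{\rm lab}|\lesssim_*\sqrt r\eta$.

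\emph{Old indices.} The vector $w^*_{\rm lab}$ lies in a space of dimension $\lesssim_*1$ determined by $P_oN$. The remaining components of the $g_j$ are independent of $P_oN$, so $h=M_{F_o}^+Nw^*_{\rm lab}$ has $|h|_\infty\lesssim_*\eta$. By \eqref{eq:star},
$$|M(w^*_{\rm old}+h)|=|P_oMw^*_{\rm old}|\lesssim\sqrt r\eta .$$
On the ranks $[1,r_0]$, the vector $w^*_{\rm old}+h$ equals $(\sum\gamma_a)y$. Hence (R2) gives $|w^*_{\rm old}|_\infty\lesssim_*\eta$. Looking at rank $r_0$, we also get $|\sum\gamma_a|\,z_{\ell_0}\lesssim\eta$.

Finally, \eqref{eq:star} yields $|\gamma_a|z^a\lesssim_*\eta$. Write
$$w=w^*+\sum_a\gamma_a\big(Y(x^a)-Y(x)-z^a\1_{G^a}\big)+\Big(\sum_a\gamma_a\Big)\big(Y(x)-y\big).$$
By \eqref{eq:lip}, every term is $\lesssim_*\eta$ in the maximum norm.
\end{proof}

We use the Kalai--Kleitman bound in the abstract form of Eisenbrand, H\"ahnle, Razborov and Rothvo{\ss} \cite{EHRR}. Let the vertices of a graph be $D$-subsets of an $R$-element set. Suppose that any two of them are joined by a path all of whose vertices contain their intersection. Then the graph has diameter at most $R^{1+\log_2D}$. The idea of applying such a bound to the vertices in a half-space is taken from \cite{BDGHL}.

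\begin{proof}[Proof of Proposition \ref{pr:local}]
For each node $x$ of level $L$, choose a vertex $v(x)$ of the smallest face of $Q$ containing $\hat Y(x)$, minimizing the sum of the coordinates outside $\{i:x_i>z_L\}$. At $\hat Y(x)$ this sum is $\lesssim_*z_L$. So Lemma \ref{le:kernel} gives $|v(x)-\hat Y(x)|_\infty\lesssim_*z_L$. At the two ends of the chain, the chosen vertices are $y$ and $y'$.

Let $(x,x')$ be a segment of the chain, with $U$ and $T$ as in Lemma \ref{le:kernel}. Let $Q_U$ be the face of $Q$ consisting of the points supported in $U$. It is a simple polytope of dimension $\lesssim_*1$. Both $v(x)$ and $v(x')$ lie in a cap
$$\Big\{v\in Q_U:\sum_{i\in T}v_i\le t\Big\},\qquad t\lesssim_*z_L .$$
By Lemma \ref{le:kernel}, every point of this cap is within $\lesssim_*z_L$ of $\hat Y(x)\ge x/2$ in each coordinate. By Lemma \ref{le:tree}(b), only $\lesssim_*1$ coordinates in $U$ vanish anywhere on the cap.

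Represent the vertices of $Q_U$ in the cap by their zero sets in $U$. Any two of them are joined inside the cap and inside the smallest face containing both: descend from each along edges to the part of that face where $\sum_{i\in T}v_i$ is least. The abstract bound therefore applies, and
$$\dist(v(x),v(x'))\le\exp\big(O((\ln\ln n)^2)\big).$$
By \eqref{eq:count}, the distance between $y$ and $y'$ is at most $n^{1-3\eps/4+o(1)}\le n$. This proves the proposition, and with it Theorem \ref{th:main}.
\end{proof}

\end{document}
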